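# Excitons of Dipolar Lattice Fermions in the Full Many-Body Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar fermions in a gapped honeycomb lattice have been proposed as a quantum simulator of semiconductor excitons, on the basis of numerical solutions restricted to one particle-hole pair. We prove that these excitons exist in the untruncated many-body problem. For every ratio of band gap to hopping and every sufficiently weak repulsion, a neutral level lies below the exact charge gap by an amount that stays positive as the lattice grows. In the Wannier regime there is exactly one zero-momentum doublet. We obtain its exponentially small binding energy, including the prefactor, with no fitted parameter. The one-pair ansatz gives the correct exponent but misses a finite factor, which we compute. We also bound the errors of that ansatz and of the flat-band model.

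---

Hirsch, Diessel, Ołdziejewski and Schmidt recently proposed to emulate the excitons of two-dimensional semiconductors with dipolar fermions in an optical lattice [1]. They found bound states by diagonalizing the Hamiltonian among states with one electron and one hole, the Tamm-Dancoff approximation (TDA). This does not settle whether the full Hamiltonian binds. A binding energy is a difference of excitation energies, so the TDA gives no variational bound on it. At weak coupling it is also exponentially small, whereas the omitted states shift energies at second order.

Existing rigorous results do not decide the question. Gapped free fermions stay gapped under weak, sufficiently rapidly decaying interactions [2], but those estimates do not resolve a bound state. Quasiparticle bands have been constructed for weak perturbations of decoupled sites [3], and two-particle spectra have been analyzed for lattice fermions at small hopping [4]. The closest precedent for binding at threshold is the Bethe-Salpeter analysis of scalar fields in one space dimension [5]. Second-order kernels have been studied for carriers in gapped honeycomb bands [6] and in numerical benchmarks of excitation energies [7].

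In this Letter, we reduce the many-body problem to an exact two-body equation, with bounds uniform in system size, and solve it from the Wannier regime to the flat-band regime. The reduction starts from the exponential ansatz of coupled-cluster theory [8] and of Refs. [3,9]. The threshold analysis follows Simon's treatment of weak two-dimensional potentials [10].

**Model.—** We use the Hamiltonian of Ref. [1], with the nearest-neighbor distance as the unit of length:

$$
H=-t\sum_{\langle x,y\rangle}(a_x^\dagger b_y+\text{h.c.})+\frac\Delta2\Big(\sum_{x\in\mathcal A}n_x-\sum_{y\in\mathcal B}n_y\Big)+\frac{V_1}{2}\sum_{x\ne y}w(x-y)\big(n_x-\tfrac12\big)\big(n_y-\tfrac12\big).\tag{1}
$$

Here $w(r)=|r|^{-3}$, and the shifts by $\frac12$ amount to a chemical potential. The lattice is a torus of $N=L^2$ cells, on which $w$ is periodized. We take $L$ divisible by 3, so that the valleys $\pm K$ are allowed momenta.

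Let $D_k=\sum_\delta e^{ik\cdot\delta}$, summed over the three bond vectors. The bands $\pm E_k$ and their Bloch amplitudes are

$$
E_k=\sqrt{\tfrac{\Delta^2}4+t^2|D_k|^2},\qquad \alpha_k=\sqrt{\tfrac12+\tfrac{\Delta}{4E_k}},\qquad \beta_k=\frac{tD_k}{2E_k\alpha_k}.
$$

With the origin on an $\mathcal A$ site, define

$$
W_{\mathcal B}(q)=\sum_{r\in\mathcal B}w(r)e^{iq\cdot r},\qquad W_{\mathcal A}(q)=\sum_{0\ne r\in\mathcal A}w(r)e^{iq\cdot r},\qquad S(q)=w_0-W_{\mathcal A}(0)+W_{\mathcal A}(q),
$$

where $w_0=W_{\mathcal B}(0)\approx4.455$ [1].

**Exact exciton spectrum.—** Let $E_{\rm gs}(n)$ be the lowest energy with $n$ fermions. A separated electron and hole cost the charge gap

$$\Delta_c=E_{\rm gs}(N+1)+E_{\rm gs}(N-1)-2E_{\rm gs}(N).$$

An *exciton* is an excited eigenstate of (1) with $N$ fermions, zero momentum relative to the ground state, and excitation energy $\Omega<\Delta_c$. Its binding energy is $\Delta_c-\Omega$, and $E_b$ denotes the largest such value. Set

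$$u=\frac{V_1\Delta}{t^2},\qquad \nu=\frac{\Delta}{4\sqrt3\,\pi t^2}.$$

We compare with two truncated models. The first, $h_{\rm TDA}$, is the TDA matrix measured from its own continuum edge. The second is the flat-band model of Ref. [1], $h_{\rm FB}=(2t^2/\Delta)|D_k|^2-V_1w(r)$, acting on the relative position $r\in\mathcal B$.

**Theorem.** *For every $\kappa>0$ there are $\lambda_0,u_0,C>0$ such that the following holds for $0<t\le\kappa\Delta$ and $0<V_1\le\lambda_0\Delta$.*

*(a) For all large $L$ an exciton exists, and $\liminf_{L\to\infty}E_b>0$.*

*(b) If $u\le u_0$, there are exactly two excitons. They are degenerate and have $C_3$ angular momenta $m=\pm1$. For all large $L$,*

$$
E_b=\frac{t^2}{\Delta}\exp\Big[-\frac{4\sqrt3\,\pi}{w_0u}+\frac{I-w_0\eta+J}{\nu w_0^2}+O(u)\Big],\tag{2}
$$

*where $|O(u)|\le Cu$ and $I,\eta,J$ are given by Eqs. (4)–(6). The TDA binding energy obeys Eq. (2) with $J$ omitted.*

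*(c) Let $h$ be $h_{\rm TDA}$ or $h_{\rm FB}$, with the corresponding error*

$$
\Theta_{\rm TDA}=C\,\frac{V_1^2t^2}{\Delta^3},\qquad \Theta_{\rm FB}=C\,\frac{t^2}{\Delta^2}\Big(V_1+\frac{t^2}{\Delta}\Big).\tag{3}
$$

*Suppose $b>0$ and $-b$ is farther than $\Theta$ from the spectrum of $h$. Then, in each $C_3$ sector, the number of excitons bound by more than $b$ equals the number of eigenvalues of $h$ below $-b$.*

The proof is in the Supplemental Material.

**Effective mass regime.—** Write $\int_k$ for the Brillouin-zone average. The first constant in Eq. (2) is the finite part of the electron-hole ladder,

$$
I=\lim_{b\to0^+}\Big[\int_k\frac{\alpha_k^4|W_{\mathcal B}(k-K)|^2}{2E_k-\Delta+b}-\nu w_0^2\ln\frac{t^2}{\Delta b}\Big].\tag{4}
$$

The second describes the change of mass caused by the Hartree-Fock band shift $V_1\sigma_k$:

$$
\eta=\frac{\nabla^2\sigma_k}{\nabla^2E_k}\Big|_{k=K},\qquad
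\sigma_k=\int_p\frac{\frac{\Delta^2}{4}S(k-p)+t^2\,{\rm Re}\,[D_k^*W_{\mathcal B}(k-p)D_p]}{2E_kE_p}.\tag{5}
$$

The third comes from states with additional pairs:

$$
J=\int_k\Big[\frac{\alpha_k^2|\beta_k|^2S(k-K)^2}{E_k}+\frac{|\beta_k|^4|W_{\mathcal B}(k-K)|^2}{2E_k+\Delta}\Big]-\int_q\frac{|Z_q|^2}{E_{K+q}+E_{K-q}},\tag{6}
$$

with $Z_q=W_{\mathcal B}(q)\alpha_{K+q}\beta_{K-q}-W_{\mathcal B}(-q)\alpha_{K-q}\beta_{K+q}$. Its three terms describe polarization of the filled band, backward scattering, and crossed scattering.

Taking $L\to\infty$ and then $V_1\to0$ gives

$$
E_b/E_b^{\rm TDA}\to e^{J/(\nu w_0^2)}.\tag{7}
$$

This is an excitonic counterpart of the Gor'kov–Melik-Barkhudarov factor in superconductivity [11]. We prove that $J>0$ at large $\Delta/t$, so there the TDA underestimates the binding. Since $J$ is real-analytic in $t/\Delta$, the factor (7) differs from 1 except possibly at isolated values of that ratio.

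Equation (2) also determines the cutoff $r_0$ in the effective mass model of Ref. [1], whose potential integrates to $-3\pi V_1/r_0$. By the weak-coupling formula of Ref. [10], that model has the correct exponent only if $3\pi/r_0$ equals $w_0$ times the cell area $3\sqrt3/2$. Thus $r_0=2\pi/(\sqrt3w_0)\approx0.814$ as $V_1\to0$. The value $0.705$ of Ref. [1] was fitted at finite coupling.

**Flat-band regime.—** For $u\gg1$, the lowest states of $h_{\rm FB}$ occupy the three nearest relative positions [1]. On these sites $|D_k|^2$ has eigenvalues $2,2,5$. By part (c), the full Hamiltonian therefore has a doublet and a singlet with binding energies

$$
V_1-\frac{4t^2}{\Delta}\quad(m=\pm1),\qquad V_1-\frac{10t^2}{\Delta}\quad(m=0).
$$

For large $L$ the errors are $(t^2/\Delta)\,O(1/u+V_1/\Delta)$. They are small compared with the splitting however flat the bands are.

**Exciton spectroscopy.—** A translation-invariant, $C_3$-symmetric lattice modulation conserves $m$. For $u\le u_0$ it therefore produces no linear absorption below $\Delta_c$ at zero temperature. Reaching the doublet requires a modulation that breaks this symmetry, such as the bond-asymmetric one of Ref. [1].

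**Conclusion.—** The excitons proposed in Ref. [1] are eigenstates of the full dipolar Hamiltonian at every hopping strength, provided the repulsion is weak compared with the gap. Their weak-coupling binding energy follows from Brillouin-zone integrals alone and contains a correction absent from the one-pair ansatz. We have not evaluated $\lambda_0$ or $u_0$, and do not claim that the theorem reaches the value $V_1/\Delta=0.2$ used in Ref. [1]. Oscillator strengths and excitons of nonzero momentum are not treated.

---

# Supplemental Material

Section I fixes conventions, and Sec. II introduces the norm used in all estimates. Section III derives the exact two-body equation. Section IV proves part (b), and Sec. V proves parts (c) and (a).

## I. Conventions and symmetries

We set $\Delta=1$ and $\lambda=V_1$. Constants $C$ and $O(\cdot)$ depend only on $\kappa$. Distances are measured on the torus. The weight $\omega(x)=(1+|x|)^{1/2}$ is both subadditive and submultiplicative.

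Let $a_k^\dagger=N^{-1/2}\sum_{x\in\mathcal A}e^{ik\cdot x}a_x^\dagger$, and likewise for $b_k^\dagger$. The band operators are

$$c_k^\dagger=\alpha_ka_k^\dagger-\beta_k^*b_k^\dagger,\qquad v_k^\dagger=\beta_ka_k^\dagger+\alpha_kb_k^\dagger.$$

Electrons are labeled by $x\in\mathcal A$ and holes by $y\in\mathcal B$:

$$\psi_x^\dagger=N^{-1/2}\sum_ke^{-ik\cdot x}c_k^\dagger,\qquad\psi_y^\dagger=N^{-1/2}\sum_ke^{ik\cdot y}v_k.$$

All $\psi_x$ annihilate the filled valence band $|{\rm FS}\rangle$. Up to a constant,

$$
H=H_0+\lambda\sum_R\tau_R(\mathsf v),\qquad H_0=\sum_{x,y}E(x-y)\psi_x^\dagger\psi_y.\tag{S1}
$$

Here $E(x-y)$ is the Fourier transform of $E_k$ within each sublattice, and $\tau_R$ is a lattice translation. The interaction per cell, $\mathsf v$, is an even polynomial of degree at most four in $\psi,\psi^\dagger$.

The Bloch data are analytic in a strip around real $k$ in which ${\rm Re}\,E_k\ge\gamma:=2/5$. Shifting contours shows that the Wannier functions decay exponentially. Since $\sum_rw(r)\omega(r)\le C$, the coefficients of $\mathsf v$ and the kernel of $e^{-sE}$, $s\ge0$, obey

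$$
\sum|\mathsf v(x_1,\dots,x_l)|\max_i\omega(x_i)\le C,\qquad \sum_x\omega(x)|e^{-sE}(x)|\le Ce^{-\gamma s},\qquad\|e^{-sE}\|_{\ell^2\to\ell^2}\le e^{-\gamma s}.\tag{S2}
$$

These bounds also hold for two analytic continuations of the coefficients in (S1):

- complex $t$ in a small fixed disc around $0$;
- a twist $k\to k+A$ in the Bloch data, with $|{\rm Im}\,A|\le\mu$ for a small fixed $\mu$.

The estimates in Secs. II and III allow both continuations, as well as small complex $\lambda$.

The symmetries are particle number, translations, and the point group $C_{3v}$, which also acts on $A$. Its mirror exchanges the valleys. For a fixed bond vector $\delta_1$, there is also the particle-hole symmetry $a_x^\dagger\to b_{\delta_1-x}$, $b_y^\dagger\to-a_{\delta_1-y}$. It exchanges $c_k^\dagger$ and $v_k$ up to phases, at any twist.

## II. A norm for many-body states

We identify each polynomial $\theta$ in the $\psi_x^\dagger$ with the vector $\theta|{\rm FS}\rangle$. Then $\psi_x$ acts as the Grassmann derivative $\partial_x$. Let $\theta_n$ be the part of degree $n$, and let $\mathcal N\theta=\sum_nn\theta_n$.

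The $\ell^1$ norm of the coefficients would lose a constant per particle under $e^{-sH_0}$. To avoid this, we measure some variables in a modified $\ell^1$ norm and the rest in operator norm, in the spirit of fermionic Gram bounds [12].

Let $X$ be the space of one-particle functions with norm

$$|f|_X=\sup_{s\ge0}e^{\gamma s}\|e^{-sE}f\|_1.$$

Then $\|f\|_1\le|f|_X\le C\|f\|_1$ and $|e^{-sE}f|_X\le e^{-\gamma s}|f|_X$. Let $\mathcal P_n$ be the homogeneous polynomials of degree $n$ with the Fock-space operator norm. With $\mathbf 1_x$ the indicator function of $x$, set

$$\nabla^j\theta_n=\sum_{x_1,\dots,x_j}\mathbf 1_{x_1}\otimes\cdots\otimes\mathbf 1_{x_j}\otimes\partial_{x_1}\cdots\partial_{x_j}\theta_n\ \in X^{\otimes j}\otimes\mathcal P_{n-j}.$$

We use the projective norm $\|\cdot\|_\pi$: the infimum, over decompositions into elementary tensors, of the sum of the products of the factors' norms. Define

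$$
\|\theta\|=\sum_n\sum_{j=0}^n\frac1{j!}\|\nabla^j\theta_n\|_\pi,\qquad\|\theta\|'_y=\sum_x\omega(x-y)\|\partial_x\theta\|.
$$

The norm $\|\cdot\|$ is translation invariant. In degrees one and two it is equivalent to the $\ell^1$ norm of the coefficients, uniformly in $L$.

**Lemma.**

(i) $\|\theta\tilde\theta\|\le\|\theta\|\|\tilde\theta\|$ and $\|\theta\tilde\theta\|'_y\le\|\theta\|'_y\|\tilde\theta\|+\|\theta\|\|\tilde\theta\|'_y$.

(ii) $\|\partial_x\theta\|\le2\|\theta\|$ and $\sum_x\|\partial_x\theta\|\le\|\mathcal N\theta\|$. The same holds for $\|\cdot\|'_y$.

(iii) $\|e^{-sH_0}\theta_n\|\le e^{-n\gamma s}\|\theta_n\|$ and $\|e^{-sH_0}\theta_n\|'_y\le Ce^{-n\gamma s}\|\theta_n\|'_y$.

*Proof.* (i) Apply the Leibniz rule. The factors $1/j!$ cancel the binomial coefficients.

(ii) The derivative $\partial_x$ is a graded commutator with $\psi_x$, so it has norm at most 2 on $\mathcal P_n$. It commutes with $\nabla^j$ up to a sign, which gives the first bound. Next, $\|f\|_1\le|f|_X$ implies $\sum_x\|\nabla^j\partial_x\theta_n\|_\pi\le\|\nabla^{j+1}\theta_n\|_\pi$. Sum over $j$, using $1/j!\le n/(j+1)!$ for $j<n$. The primed bounds follow because derivatives anticommute.

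(iii) The map $e^{-sH_0}$ substitutes $\psi^\dagger(f)\to\psi^\dagger(Uf)$, with $U=e^{-sE}$. For a contraction $U_0$, such a substitution cannot increase the operator norm. Indeed, the isometry $f\mapsto U_0f\oplus(1-U_0^*U_0)^{1/2}f$ preserves that norm, and we may then compress to the vacuum of the added modes. Taking $U_0=e^{\gamma s}U$ gives the bound $e^{-(n-j)\gamma s}$ on $\mathcal P_{n-j}$.

The chain rule gives $\nabla^je^{-sH_0}=(U^{\otimes j}\otimes e^{-sH_0})\nabla^j$, which proves the first bound. The case $j=1$ of this identity, with (S2), proves the second. ∎

## III. Exact Bethe-Salpeter equation

### Ground state

We seek an eigenvector $e^T$, with $T$ neutral, translation invariant and without constant term. Conjugation by $e^T$ replaces $\psi_x$ by $\partial_x+\partial_xT$ and leaves $\psi_x^\dagger$ fixed. Write $\bar{\mathsf v}=e^{-T}\mathsf ve^T$. The eigenvalue equation becomes

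$$
T=-\lambda\sum_R\tau_RH_0^{-1}g_T,\tag{S3}
$$

where $g_T$ is $\bar{\mathsf v}1$ with its constant term removed.

Let $|T|=\max_x\|\partial_xT\|$ and $|T|'=\max_x\|\partial_xT\|'_x$. For $|T|\le1$, each factor $O_x$ in a monomial of $\bar{\mathsf v}$ satisfies

$$
\|O_x\theta\|\le C\|\theta\|,\qquad\|O_x\theta\|'_y\le C\|\theta\|'_y+\omega(x-y)(1+|T|')\|\theta\|.\tag{S4}
$$

Hence $g_T$ is bounded and Lipschitz in $T$, and $\|g_T\|'_0\le C(1+|T|')$.

For any $g$ without constant term, write $H_0^{-1}=\int_0^\infty e^{-sH_0}ds$. The Lemma gives

$$\Big|\sum_R\tau_RH_0^{-1}g\Big|\le\|\mathcal NH_0^{-1}g\|\le\frac{\|g\|}\gamma,\qquad\Big|\sum_R\tau_RH_0^{-1}g\Big|'\le2\|\mathcal NH_0^{-1}g\|'_0\le C\|g\|'_0.$$

The second chain uses $\omega(x-y)\le\omega(x)+\omega(y)$.

Thus (S3) is a contraction for small $|\lambda|$, and $|T|\le C|\lambda|$. Also $|T|'\le C|\lambda|(1+|T|')$. Since $|T|'$ is finite, $|T|'\le C|\lambda|$. Iterating from $T=0$ shows that $T$ inherits all symmetries and is analytic in $\lambda,t,A$.

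Let $\bar H$ be $e^{-T}He^T$ minus the eigenvalue just found. Then $\bar H1=0$, so

$$\bar H=H_0+F,\qquad F\theta=\lambda\sum_R[\tau_R\bar{\mathsf v},\theta]1.$$

Commuting $\theta$ through a monomial replaces one factor $O_{x_i}$ by $\pm\partial_{x_i}\theta$ or by zero. Summing over $R$ and using (S2), (S4) and the Lemma gives

$$
\|F\theta\|\le C|\lambda|\,\|\mathcal N\theta\|,\qquad\|F\theta\|'_y\le C|\lambda|\,\|\mathcal N\theta\|'_y.\tag{S5}
$$

When the weight falls on another factor $O_{x_j}$, we have used $\omega(x_j-y)\le\omega(x_j-x_i)\,\omega(x_i-y)$.

Let $P_j$ project onto degree $j$ and $Q_j$ onto degrees $\ge j$. For $n\ge j\ge1$ and ${\rm Re}\,\zeta\le3j/8$, we have $n\gamma-{\rm Re}\,\zeta\ge n/40$. By (iii), (S5) and a Neumann series, the resolvent

$$\mathcal R_j(\zeta)=(Q_j\bar HQ_j-\zeta)^{-1}$$

exists on the range of $Q_j$, and $\mathcal N\mathcal R_j$ is bounded by $C$ in both norms. For physical parameters, the case $j=1$ shows that $e^T$ is the unique ground state. The spectrum of $\bar H$ is therefore the exact excitation spectrum.

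### Dressed electrons and holes

For ${\rm Re}\,z\le3/2$, define

$$\phi_x=\psi_x^\dagger+\chi_x,\qquad\chi_x=-\mathcal R_3(z/2)Q_3F\psi_x^\dagger.$$

Then $\|\chi_x\|+\|\chi_x\|'_x\le C|\lambda|$. By construction, $(\bar H-z/2)\phi_x$ has degree one:

$$
(\bar H-z/2)\phi_x=\tfrac12\sum_y\mathcal E(y,x)\psi_y^\dagger,\qquad\mathcal E=2E-z+2\Sigma.\tag{S6}
$$

The self-energy $\Sigma$ is the kernel of $P_1F\phi_x$ and has $\ell^1$ norm $O(|\lambda|)$. By particle-hole symmetry, $\mathcal E$ has the same eigenvalue $\mathcal E_k(z)$ on $c_k^\dagger$ and on $v_k$.

Equation (S6) is a Schur complement. Hence the levels of charge $\pm1$ below $3/4$ are the values $z/2$ at which some $\mathcal E_k(z)$ vanishes.

### Electron-hole kernel

For $x\in\mathcal A$ and $y\in\mathcal B$, let

$$\Gamma_{xy}=\bar H(\phi_x\phi_y)-(\bar H\phi_x)\phi_y-\phi_x(\bar H\phi_y)=\lambda\sum_R\{[\tau_R\bar{\mathsf v},\phi_x],\phi_y\}1.$$

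The term $H_0$ drops out because it is a derivation. In each remaining term, one factor of a monomial becomes $\partial_{x_i}\phi_x$ and a different factor becomes $\partial_{x_j}\phi_y$. Using $\omega(y)\le\omega(y-x_j)\omega(x_j-x_i)\omega(x_i)$ and summing first over $y$ and then over $R$,

$$
\sum_y\omega(y)\|\Gamma_{0y}\|\le C|\lambda|\max_x(\|\phi_x\|'_x)^2\le C|\lambda|.\tag{S7}
$$

Identify a function $f$ on $\mathcal B$ with the zero-momentum state

$$\sum_{x,y}f(y-x)\psi_x^\dagger\psi_y^\dagger=\sum_k\hat f_kc_k^\dagger v_k,\qquad\hat f_k=\sum_rf(r)e^{ik\cdot r}.$$

Define $\Phi f$, $\Gamma f$ and $Yf$ by replacing $\psi_x^\dagger\psi_y^\dagger$ in this sum with $\phi_x\phi_y$, $\Gamma_{xy}$ and $\frac12(\psi_x^\dagger\chi_y+\chi_x\psi_y^\dagger)$, respectively. Because the electron and the hole have the same $\mathcal E_k$, Eq. (S6) gives

$$(\bar H-z)\Phi f=(1+Y)\mathcal Ef+\Gamma f.$$

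Let $\Pi=P_2-P_2F\mathcal R_4(z)Q_4$. Then $\Pi(\bar H-z)Q_4=0$, and $\Phi f-f$ has degree at least four. The Schur complement onto degree two is therefore

$$\Pi(\bar H-z)\Phi=(1+\Pi Y)(\mathcal E+\mathcal K),\qquad\mathcal K=(1+\Pi Y)^{-1}\Pi\Gamma.$$

To estimate these operators, apply $\Pi$ to the term with $x=0$ and sum over translations afterwards. The last step does not increase the $\ell^1$ norm. Since $Yf$ has degree at least four, $\|\Pi Y\|_{\ell^1\to\ell^1}\le C|\lambda|^2$, so the inverse exists. By (S7),

$$
\sum_{r,r'}|\mathcal K(r,r')|\,\omega(r')\le C|\lambda|.\tag{S8}
$$

Consequently, the neutral zero-momentum excitation energies below $3/2$ are exactly the zeros, with multiplicity, of

$$
\det[\mathcal E(z)+\mathcal K(z)].\tag{S9}
$$

This holds separately in each $C_3$ sector.

### Regularity

A twist $A$ on the momentum grid is a gauge transformation. It sends $\Sigma_k$ to $\Sigma_{k+A}$ and multiplies $\mathcal K(r,r')$ by $e^{iA\cdot(r-r')}$. For general $A$, adding a reciprocal lattice vector only rephases the holes. Thus $\Sigma$ and $\mathcal K$ are periodic in $A$, analytic, and $O(|\lambda|)$ in $\ell^1$.

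It follows that $A\mapsto\Sigma_{k=0}(A)$ is an analytic, $C_{3v}$-invariant interpolation of $\Sigma_k$ to all momenta.

It also follows that the coefficient $\mathcal K_R$ of $e^{iA\cdot R}$ in $\mathcal K$ has $\ell^1$ norm at most $C|\lambda|e^{-\mu|R|}$. Comparison on the grid gives $\mathcal K(r,r')=\sum_{R\equiv r-r'}\mathcal K_R(r,r')$, where the congruence is modulo the torus periods. Hence

$$\sum_{r,r'}e^{\mu|r-r'|/2}|\mathcal K(r,r')|\le C|\lambda|.$$

For $\varpi=\omega^{1/4}$ we have $2\varpi(r)\varpi(r')\le\omega(r')+\varpi(r-r')^2$. Together with (S8), this yields

$$
\|\mathcal K\|_*:=\sum_{r,r'}\varpi(r)|\mathcal K(r,r')|\varpi(r')\le C|\lambda|.\tag{S10}
$$

At first order in $\lambda$, the terms of $\bar H$ containing $T$ raise the degree. So $\mathcal E+\mathcal K+z$ agrees to this order with the TDA matrix, and the first-order self-energy is the Hartree-Fock shift (5), with a lattice sum in place of the integral.

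At $t=0$, the numbers of electrons and holes are separately conserved. Then $T=\chi_x=0$, and first order is exact. Finally, $\mathcal E$ and $\mathcal K$ are even in $t$, since $t\to-t$ only changes the sign of the hole operators. Cauchy estimates in $\lambda$ and $t$ now give

$$
\mathcal E_k=2E_k-z+2\lambda\sigma_k+\lambda^2t^2\rho_k(z,\lambda),\qquad\mathcal K=\lambda\mathcal K_1+\lambda^2t^2\mathcal K_2(z,\lambda).\tag{S11}
$$

Here $\rho$ is bounded and analytic in $k,z,\lambda$, and $\mathcal K_2$ is analytic and bounded in $\|\cdot\|_*$. The kernel $\mathcal K_1$ is the Hermitian TDA kernel. By the same argument, $\sigma_k-\sigma_K=O(t^2)$ together with its derivatives, and $\mathcal K_1=-w+O(t^2)$.

## IV. Binding at weak coupling

From now on all parameters are physical.

### Charge gap

Let $\xi_k=2E_k-1$, and let $p$ be the distance from $k$ to the nearest valley. Then $\xi_k$ is bounded above and below by constant multiples of $t^2p^2$.

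By (S11), $\mathcal E_K$ has a zero $z_0=1+O(\lambda)$, which is real because it is twice an excitation energy. A $C_3$-invariant function has zero gradient and isotropic Hessian at $\pm K$. Therefore, for $b\ge0$,

$$
\mathcal E_k(z_0-b)=(\xi_k+b)\big(1+O(\lambda^2)\big)+\lambda\big[\eta\xi_k+O(t^2p^3)\big]=(\xi_k+b)\big(1+O(\lambda)\big).\tag{S12}
$$

There is no zero with $b>0$. Hence $\Delta_c=z_0$.

### Number of excitons

The functions $e_\pm(r)=e^{\mp iK\cdot r}$ lie in the sectors $m=\pm1$. At $z=\Delta_c-b$, write

$$\mathcal E^{-1}=\ell(b)\sum_\pm|e_\pm\rangle\langle e_\pm|+G',\qquad\ell(b)=\frac1{2N}\sum_k\frac1{\mathcal E_k}.$$

Assign each $k$ to its nearest valley $\pm K$, splitting ties equally. By mirror symmetry,

$$G'(r,r')=\frac1N\sum_k\frac{e^{-ik\cdot(r-r')}-e^{\mp iK\cdot(r-r')}}{\mathcal E_k}.$$

The numerator is at most $2(p|r-r'|)^{1/8}$, and $N^{-1}\sum_{p\ne0}p^{-15/8}\le C$. Thus

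$$|G'(r,r')|\le Ct^{-2}\varpi(r)\varpi(r'),$$

uniformly in $L$ and $b\ge0$. By (S10), $G'\mathcal K$ is $O(u)$ in the norm $\sup_r|f(r)|/\varpi(r)$. For $u\le u_0$, the operator $1+G'\mathcal K$ is therefore invertible, and the sector $m=0$ has no excited level at or below $\Delta_c$.

In the sector $m=1$, the determinant (S9) factorizes as

$$\det\mathcal E\,\det(1+G'\mathcal K)\,[1-\ell(b)g(b)],$$

where

$$g=-\langle e_+|\mathcal K(1+G'\mathcal K)^{-1}|e_+\rangle.$$

Since $c_K^\dagger=a_K^\dagger$ and $v_K^\dagger=b_K^\dagger$, the exchange term in $\mathcal K_1e_+$ vanishes. The Fourier transform $M_k$ of $-\mathcal K_1e_+$ satisfies

$$|M_k|=\alpha_k^2|W_{\mathcal B}(k-K)|,\qquad M_K=w_0,\qquad M_{-K}=0,$$

the last equality by $C_3$ symmetry. In particular, $g=\lambda w_0(1+O(u))\ne0$.

As $b\to0$ at fixed $L$, the simple pole of $\ell$ cancels the simple zero of $\det\mathcal E$. The determinant stays nonzero, so no level equals $\Delta_c$. By continuity, the number of levels below $\Delta_c$ is constant on $0<\lambda\le u_0t^2$.

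For infinitesimal $\lambda$ this number is one, because the level emerging from $c_K^\dagger v_K$ is bound by $\lambda w_0/N+O(\lambda^2)$. The mirror supplies a degenerate partner with $m=-1$. There are thus exactly two excitons, and $b=E_b$ solves

$$
\ell(b)g(b)=1.\tag{S13}
$$

### Second-order amplitude

We identify $\mathcal K_2$ on shell by comparing with ordinary perturbation theory at fixed $L$. Eliminating the components orthogonal to $e_+$ in (S9) gives

$$
E_b=\frac{\lambda w_0}{N}+\frac{\lambda^2}{N^2}\sum_{k\ne\pm K}\frac{|M_k|^2}{\xi_k}-\frac{\lambda^2t^2}{N}\langle e_+|\mathcal K_2(1,0)|e_+\rangle+O_L(\lambda^3).\tag{S14}
$$

Let $n_c,n_v\in\{0,1\}$ be the occupations of $c\equiv c_K$ and $v\equiv v_K$, with all other modes as in $|{\rm FS}\rangle$. Each of these four states is nondegenerate in its symmetry sector. If the perturbed energy is written as a multilinear function of $n_c,n_v$, then $E_b$ is the coefficient of $n_cn_v$.

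The second-order energy is the sum of $|\text{amplitude}|^2/\text{denominator}$ over single and double excitations. The double excitations involving both $c$ and $v$ are:

| Process | Occupation factor | Amplitude (modulus, in units of $\lambda/N$) | Denominator |
|---|---|---|---|
| $(c,v_k)\to(v,c_k)$ | $n_c(1-n_v)$ | $\lvert M_k\rvert$ | $1-2E_k$ |
| $(v,v_k)\to(c,c_k)$ | $n_v(1-n_c)$ | $\lvert\beta_k^2W_{\mathcal B}(k-K)\rvert$ | $-1-2E_k$ |
| $(c,v)\to(c_{K+q},c_{K-q})$ | $n_cn_v$ | $\lvert Z_q\rvert$ | $-E_{K+q}-E_{K-q}$ |
| $(v_{K+q},v_{K-q})\to(c,v)$ | $(1-n_c)(1-n_v)$ | $\lvert Z_q\rvert$ | $-E_{K+q}-E_{K-q}$ |

The amplitudes follow by inserting $a_k^\dagger=\alpha_kc_k^\dagger+\beta_k^*v_k^\dagger$ and $b_k^\dagger=-\beta_kc_k^\dagger+\alpha_kv_k^\dagger$ into the $\mathcal A$–$\mathcal B$ interaction. In the last two rows, $q$ and $-q$ label the same process.

For the single excitations $v_k\to c_k$, occupying $c$ adds to the Hartree-Fock Hamiltonian the sublattice matrix

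$$\frac\lambda N\,{\rm diag}\big(W_{\mathcal A}(0)-W_{\mathcal A}(k-K),\ w_0\big).$$

Occupying $v$ adds the same matrix with its entries exchanged. The amplitude is therefore a constant plus $(\lambda/N)\alpha_k\beta_kS(k-K)(n_v-n_c)$, and the denominator is $-2E_k$. At $k=K$ the amplitude vanishes by $C_3$ symmetry.

Now collect the coefficient of $n_cn_v$. The first row reproduces the explicit sum in (S14). The other three rows and the single excitations give $\lambda^2J_L/N$, where $J_L$ is the Riemann sum of (6). Hence

$$
-t^2\langle e_+|\mathcal K_2(1,0)|e_+\rangle=J_L.\tag{S15}
$$

### Binding energy

Let $\ell_0(b)=(2N)^{-1}\sum_k(\xi_k+b)^{-1}$. By (S12) and (S13),

$$\lambda\ell_0(E_b)=1/w_0+O(u).$$

The function $\ell_0$ is decreasing. Since $\xi_k\simeq\frac92t^2p^2$ near the valleys, its large-$L$ limit is $\nu\ln(t^2/b)+O(t^{-2})$ for $0<b\le t^2$. For large $L$, therefore,

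$$\ln\frac{t^2}{E_b}=\frac{1+O(u)}{\nu\lambda w_0}.$$

In particular, $E_b$ is bounded away from zero independently of $L$. We may thus replace lattice sums by integrals, with errors that vanish as $L\to\infty$ at fixed $\lambda,t$.

Set $b=E_b$ and expand $1/\mathcal E_k$ using (S12). Both $\int_kb/(\xi_k+b)^2$ and $\int_kt^2p^3/\xi_k^2$ are $O(t^{-2})$. This gives

$$\ell=(1-\lambda\eta)\ell_0+O(u)=\ell_0-\eta/w_0+O(u).$$

Next, expand $g$ to second order in $\mathcal K$. Replacing $\mathcal E_k$ by $\xi_k+b$ changes $G'$ by at most $C\lambda t^{-2}\varpi(r)\varpi(r')$. Using (S11), (S15) and $z=1+O(\lambda)$,

$$g=\lambda w_0+\lambda^2\Big[J+\int_k\frac{|M_k|^2}{\xi_k+b}-w_0^2\ell_0\Big]+O(\lambda u^2).$$

The bracket is $O(t^{-2})$. Since $|M_k|^2$ is Hölder continuous with exponent $\frac12$, the limit (4) exists, and

$$\int_k\frac{|M_k|^2}{\xi_k+b}=\nu w_0^2\ln\frac{t^2}b+I+O\big(t^{-2}(b/t^2)^{1/4}\big).$$

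Insert these expansions into $\ell=1/g$. The terms $\ell_0$ cancel, leaving

$$\nu\ln\frac{t^2}{E_b}=\frac1{\lambda w_0}-\frac{I-w_0\eta+J}{w_0^2}+O(u/t^2).$$

This is Eq. (2). The TDA is the case $\rho=\mathcal K_2=0$ of the same calculation, which removes $J$. Part (b) follows. ∎

### Sign of the correction

As $t\to0$, Eq. (6) gives $J=J_0t^2+O(t^4)$, with

$$J_0=2\int_k|D_k|^2S(k-K)^2-\int_q\big|W_{\mathcal B}(q)D_{K-q}-W_{\mathcal B}(-q)D_{K+q}\big|^2.$$

The two sublattices and the hexagon centers together form a triangular lattice of unit spacing. Hence $2w_0+W_{\mathcal A}(0)=3^{3/2}W_{\mathcal A}(0)$, and $s_0:=w_0-W_{\mathcal A}(0)>2.33$.

The three nearest-neighbor Fourier coefficients of $D_kS(k-K)$ equal $s_0-3^{-3/2}$. By Parseval's identity, the first term of $J_0$ is at least $6(s_0-3^{-3/2})^2>27.4$.

The second integral equals $\sum_R|d(R)-d(-R)|^2$, with $d(R)=\sum_\delta w(R+\delta)e^{iK\cdot\delta}$. The six vectors with $|R|=\sqrt3$ contribute $18(1-7^{-3/2})^2<16.2$. By Cauchy-Schwarz, those with $|R|\ge3$ contribute at most

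$$36\sum_{r\in\mathcal B,\ |r|\ge2}w(r)^2\le\tfrac{36}{8}(w_0-3)<6.6.$$

Therefore $J_0>4$, and $J>0$ for large $\Delta/t$.

## V. Truncated models and existence at all hoppings

### Level counting

Subtract $\mathcal E_K(\Delta_c)=0$ in (S11). For either choice of $h$,

$$\mathcal E(z)+\mathcal K(z)=h+\Delta_c-z+\mathcal L(z),\qquad\|\mathcal L(z)\|_{\ell^2\to\ell^2}\le\Theta,$$

with $\Theta$ as in (3). For $h_{\rm FB}$ we have also used $\xi_k=2t^2|D_k|^2+O(t^4)$ and the two estimates after (S11).

Take the line ${\rm Re}\,z=\Delta_c-b$, closed by a large semicircle on the left. Since $h$ is Hermitian, $\|(h+\Delta_c-z)^{-1}\mathcal L\|<1$ on this contour. The determinant of $h+\Delta_c-z+s\mathcal L$ therefore has the same winding number for all $s\in[0,1]$. At $s=0$ it counts the eigenvalues of $h$ below $-b$. At $s=1$ it counts the exact levels, by (S9). This proves (c). ∎

### Existence

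For $u\le u_0$, part (a) follows from part (b). For $u\ge u_0$, consider

$$h_{\rm FB}/\lambda=(2/u)|D_k|^2-w(r),$$

which is nonincreasing in $u$. Use the trial function $e_+(r)\varphi(r)$, where $\varphi=1$ for $|r|\le1$ and $\varphi$ decreases linearly in $\ln|r|$ to zero at $|r|=r_1$. Since $D_{\pm K}=0$, its kinetic form is $O(1/\ln r_1)$, while its potential form is at most $-3$.

Fix $r_1$ large enough, depending only on $u_0$. Then $h_{\rm FB}$ has an eigenvalue below $-c_0\lambda$ for all $u\ge u_0$ and all large $L$, with a fixed $c_0>0$.

By the min-max principle, the number of eigenvalues below $-c_0\lambda/2$ is at most the number of sites with $w(r)>c_0/2$. This number is bounded by some $n_0$ independent of $L$. So there is a $b\in[c_0\lambda/2,c_0\lambda]$ such that $-b$ is at least $c_0\lambda/(4n_0+4)$ from the spectrum.

On the other hand, $t^2=\lambda/u$ gives

$$\Theta_{\rm FB}\le C\lambda^2u_0^{-1}(1+u_0^{-1}).$$

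For small enough $\lambda_0$, this is less than $c_0\lambda/(4n_0+4)$. Part (c) then yields $E_b>c_0V_1/2$ for all large $L$, which proves (a). ∎
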